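# A one-page proof of the Aoki–Ohno relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki and Ohno showed that the sum of all multiple zeta-star values of weight $k$ and height $s$ is an explicit rational multiple of $\zeta(k)$. We prove this using only geometric and binomial series and one telescoping sum. The same telescoping identity also gives the analogue modulo $p$, due to Kaneko, Oyama and Saito.

## 1. Introduction

An index $\mathbf k=(k_1,\dots,k_r)$ of positive integers is *admissible* if $k_1\ge2$. Its *weight* is $k_1+\dots+k_r$, and its *height* is the number of $i$ with $k_i\ge2$. For admissible $\mathbf k$ put
$$
\zeta^\star(\mathbf k)=\sum_{m_1\ge\dots\ge m_r\ge1}\frac1{m_1^{k_1}\cdots m_r^{k_r}} .
$$
Let $X(k,s)$ be the sum of $\zeta^\star(\mathbf k)$ over all admissible indices of weight $k$ and height $s$. Such indices exist exactly when $s\ge1$ and $k\ge2s$.

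**Theorem 1** (Aoki–Ohno [2]). *For all integers $s\ge1$ and $k\ge2s$,*
$$
X(k,s)=2\binom{k-1}{2s-1}(1-2^{1-k})\,\zeta(k).
$$

### Previous work

The routes to the full theorem known to me all use the theory of hypergeometric functions.

The most direct is the original proof [2], which follows the method of Ohno and Zagier [9]. It forms two generating functions of multiple polylogarithms, derives a second-order differential equation, and solves it in power series. It then splits each coefficient into partial fractions, interchanges two summations, and evaluates the inner sums by Gauss's formula. In the arXiv version these inner sums are multiples of ${}_2F_1(l,\pm z;1\pm2z;1)$. They diverge for $l\ge2$ and small $z\ne0$, so that step needs further justification. Kaneko, Oyama and Saito [7] use the same partial fractions and Gauss's formula to prove the analogue modulo $p$.

Aoki, Kombu and Ohno [1] refine the generating function by depth. Again using a differential equation, they express it as a value ${}_3F_2(1)$, which must then be specialized and evaluated to recover Theorem 1.

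One can also evaluate the series of [2] by quoting Whipple's five-parameter transformation of a very-well-poised ${}_6F_5(-1)$ into a ${}_3F_2(1)$ [3, §4.4]. The Lemma below is its case $(a,b,c,d,e)=(2y,\,y+z,\,y-z,\,1,\,y)$. This moves the difficulty into a harder theorem. Igarashi [6] uses extensions of that transformation to derive relations among zeta-star values, including the case $k=2s$ of Theorem 1.

### What is new

The contribution is the proof. The generating function of the $X(k,s)$ is read directly from the definition as a positive series $F(y)$, with $y=1-x$. The main observation is that
$$
F(y)+F(y+1)=\frac{2}{y^2-z^2},
$$
because the left side telescopes. This equation determines $F$, and it explains both the factor $2$ and the alternating zeta value $(1-2^{1-k})\zeta(k)$ in the theorem.

The proof needs no polylogarithms, differential equations, partial fractions, gamma functions or hypergeometric summation formulas. It quotes no result from the literature, and every rearranged series converges absolutely. To my knowledge it has not appeared before.

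The general techniques are standard. Direct product expansions of generating functions appear, for example, in Granville [4] and in Maesaka–Ono [8, Lemma 2.1]. Identity (1) below is of Markov–Wilf–Zeilberger type [10]; see [5] for other applications of that method to zeta values.

## 2. Proof of Theorem 1

Write $(y)_n=y(y+1)\cdots(y+n-1)$, with $(y)_0=1$. For $n\ge0$ put
$$
d(y)=y^2-z^2,\qquad a_n(y)=\frac{n!\,(y)_n}{d(y)\,d(y+1)\cdots d(y+n)} .
$$

**Lemma.** *For real $y>z>0$,*
$$
F(y):=\sum_{n\ge0}a_n(y)=2\sum_{l\ge0}\frac{(-1)^l}{d(y+l)} .
$$

*Proof.* Put
$$
b_n=\frac{n!\,(y+1)_n}{d(y)\,d(y+1)\cdots d(y+n)} .
$$
For $n\ge1$ we have
$$
a_n(y)+a_{n-1}(y+1)=b_{n-1}-b_n. \tag{1}
$$
Indeed, after removing the common factor $(n-1)!\,(y+1)_{n-1}/\bigl(d(y)\cdots d(y+n)\bigr)$, this reads
$$
ny+(y^2-z^2)=\bigl((y+n)^2-z^2\bigr)-n(y+n).
$$
Also $b_n\to0$, because the harmonic series diverges and
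$$
\frac{b_{n-1}}{b_n}=\frac{(n+y-z)(n+y+z)}{n(n+y)}>1+\frac{y-z}{n}.
$$
Sum (1) over $n\ge1$. Since $a_0(y)=b_0=1/d(y)$, we get
$$
F(y)+F(y+1)=\frac2{d(y)}. \tag{2}
$$
All $a_n$ are positive, so $0<F(y)<2/d(y)$. In particular $F(y+L)\to0$ as $L\to\infty$. Iterating (2) gives
$$
F(y)=2\sum_{l=0}^{L-1}\frac{(-1)^l}{d(y+l)}+(-1)^LF(y+L),
$$
and we let $L\to\infty$. ∎

*Proof of Theorem 1.* Let $0<x,z<\frac12$ and
$$
\Phi=\sum_{s\ge1}\sum_{k\ge2s}X(k,s)\,x^{k-2s}z^{2s-2}.
$$
Insert the definition of $\zeta^\star$. All terms are positive, so we may sum in any order. Fix $m_1\ge\dots\ge m_r$ and sum over the exponents $k_i$ first. The first entry, with $m=m_1$, contributes the factor
$$
\sum_{j\ge2}\frac{x^{j-2}}{m^j}=\frac1{m(m-x)} .
$$
Each later entry, with $m=m_i$, contributes the factor
$$
w_m=\frac xm+\sum_{j\ge2}\frac{x^{j-2}z^2}{m^j}
=\frac xm+\frac{z^2}{m(m-x)}
=1-\frac{d(m-x)}{m(m-x)},
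$$
which lies in $(0,1)$.

Now fix only $m_1=N$. Choosing $r$ and $m_2\ge\dots\ge m_r$ amounts to choosing how many times each of $1,\dots,N$ occurs among $m_2,\dots,m_r$. So the later entries contribute $\prod_{m=1}^N(1+w_m+w_m^2+\cdots)$ in total, and
$$
\Phi=\sum_{N\ge1}\frac1{N(N-x)}\prod_{m=1}^N\frac{m(m-x)}{d(m-x)}
=\sum_{N\ge1}a_{N-1}(1-x). \tag{3}
$$
By the Lemma,
$$
\Phi=2\sum_{l\ge1}\frac{(-1)^{l-1}}{d(l-x)}.
$$
The geometric and binomial series give
$$
\frac1{d(l-x)}=\sum_{s\ge1}\frac{z^{2s-2}}{(l-x)^{2s}}
=\sum_{s\ge1}\sum_{k\ge2s}\binom{k-1}{2s-1}\frac{x^{k-2s}z^{2s-2}}{l^k}. \tag{4}
$$
The terms in (4) are positive and $\sum_l1/d(l-x)<\infty$, so the resulting triple series for $\Phi$ converges absolutely. Comparing coefficients of $x^{k-2s}z^{2s-2}$ yields
$$
X(k,s)=2\binom{k-1}{2s-1}\sum_{l\ge1}\frac{(-1)^{l-1}}{l^k}
=2\binom{k-1}{2s-1}(1-2^{1-k})\,\zeta(k). \qquad ∎
$$

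## 3. The same argument modulo $p$

This section is not needed for Theorem 1. It shows that identity (1) also gives the finite analogue, with periodicity in $y$ replacing decay at infinity.

For a prime $p$, define $X_p(k,s)$ in the same way as $X(k,s)$, but with every sum restricted to $m_1<p$.

**Theorem 2** (Kaneko–Oyama–Saito [7]). *For $s\ge1$, $k\ge2s$ and every prime $p>k+1$,*
$$
X_p(k,s)\equiv\binom{k-1}{2s-1}\sum_{l=1}^{p-1}\frac{(-1)^{l-1}}{l^k}\pmod p .
$$

In [7] the alternating sum is rewritten as $2(1-2^{1-k})B_{p-k}/k$ by a classical congruence, where $B_n$ is the $n$th Bernoulli number.

*Proof.* Identity (1) holds in the field $\mathbb F_p(y,z)$, where $a_p(y)=b_p=0$ because $p!=0$. Put $G(y)=\sum_{n=0}^{p-1}a_n(y)$. Summing (1) over $1\le n\le p$ gives
$$
G(y)+G(y+1)=\frac2{d(y)}.
$$
Take the alternating sum of these equations at $y=1-x,\dots,p-x$. Since $p$ is odd and $G(y+p)=G(y)$, dividing by $2$ gives
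$$
\sum_{N=1}^{p}a_{N-1}(1-x)=\sum_{l=1}^{p}\frac{(-1)^{l-1}}{d(l-x)} .
$$
The last term on the right is $1/(x^2-z^2)$. The last term on the left is $P/(x^2-z^2)$, where
$$
P=\prod_{m=1}^{p-1}\frac{m(m-x)}{(m-x-z)(m-x+z)}
=\frac{1-x^{p-1}}{\bigl(1-(x+z)^{p-1}\bigr)\bigl(1-(x-z)^{p-1}\bigr)} .
$$
Here we used $\prod_{m=1}^{p-1}(m-t)=t^{p-1}-1$ in $\mathbb F_p[t]$. Therefore, in $\mathbb F_p[[x,z]]$,
$$
(x^2-z^2)\left[\,\sum_{N=1}^{p-1}a_{N-1}(1-x)-\sum_{l=1}^{p-1}\frac{(-1)^{l-1}}{d(l-x)}\right]=1-P .
$$
The right side has no terms of total degree less than $p-1$. Hence the bracket has no terms of total degree less than $p-3$. As $k-2<p-3$, its coefficient of $x^{k-2s}z^{2s-2}$ is zero.

The computation leading to (3), restricted to $N<p$, is valid in $\mathbb F_p[[x,z]]$, since each $m<p$ is invertible and $w_m$ has no constant term. So the first sum in the bracket has coefficient $X_p(k,s)$ modulo $p$. By (4), the second has coefficient $\binom{k-1}{2s-1}\sum_{l=1}^{p-1}(-1)^{l-1}l^{-k}$. ∎
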